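\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{float}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\spn}{span}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Ascending Prices for Two-Stage and Priority Supplier Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-stage stochastic supplier problems in which the first-stage facilities must be independent in a matroid and the scenario distribution is accessible only through samples. Brubach et al.\ approximated the radius within a factor of $5$ when all clients have the same radius demand, and within $11$ in general. We improve these factors to $3$, which is optimal, and to $2+\sqrt5<4.24$, with no loss in the other black-box guarantees. Without the matroid, we obtain the optimal factor $3$ for arbitrary radius demands.

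The main tool is a local search with ascending prices, which allows a non-additive penalty on the uncovered clients. It also gives a $(2+\sqrt5)$-approximation for Priority Matroid Supplier with Outliers, where the best known factors were $9$ in general and $1+3\sqrt3\approx 6.20$ for a cardinality constraint. For a cardinality constraint we further show that the natural LP has integrality gap at most $3$.
\end{abstract}

\textit{\textbf{Keywords --- } Clustering, stochastic optimization, matroids, outliers, approximation algorithms.}

\section{Introduction}\label{sec:intro}

In two-stage optimization with recourse, part of a solution is bought before the demand is known and the rest afterwards. Brubach, Grammel, Harris, Srinivasan, Tsepenekas and Vullikanti \cite{BGHSTV} introduced radius-based clustering in this model. We begin with their definitions.

A metric $d$ is given on a set $\C$ of $n$ clients and a set $\F$ of $m$ facilities, and each client $j$ has a radius demand $R_j$. In \emph{stage-I} we open a set $F_I\subseteq\F$ at costs $c^I_i\ge0$. A \emph{scenario} $A$ is then drawn from a distribution $\D$. It consists of a set of clients, also denoted by $A$, and new costs $c^A_i\ge0$, at which we open a \emph{stage-II} set $F_A$. A \emph{strategy} is a choice of $F_I$ together with a rule $A\mapsto F_A$, and its cost is $c^I(F_I)+\E_{A\sim\D}[c^A(F_A)]$. It \emph{$\eta$-covers} $A$ if $d(j,F_I\cup F_A)\le\eta R_j$ for all $j\in A$.

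An instance of \textbf{2S-Sup} also has a budget $B>0$. It is \emph{feasible} if some strategy of cost at most $B$ $1$-covers every scenario of $\D$. As in \cite{BGHSTV}, we assume $d(j,\F)\le R_j$ for all $j$. The instance is \emph{homogeneous} if all radii are equal. More generally, we call it \emph{separated} if any two radii are equal or differ by a factor of at least $2$.

\subparagraph*{Constraints on Stage-I:} In \textbf{2S-MatSup}, the set $F_I$ must be independent in a matroid $\M$, given by an independence oracle. In \textbf{2S-MuSup}, it must satisfy $L$ knapsack constraints $\sum_{i\in F_I}w^\ell_i\le W_\ell$, where $w_i^\ell\ge0$ and $W_\ell>0$.

\subparagraph*{Access to the Distribution:} In the \emph{black-box} model we can only draw independent samples from $\D$. In the \emph{polynomial-scenarios} model, marked by the suffix \textbf{Poly}, we receive a list $Q$ of scenarios with probabilities $p_A>0$.

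\subsection{Motivation}

No factor below $3$ is possible for these problems unless $\mathrm P=\mathrm{NP}$, since they contain the $k$-supplier problem \cite{HS}. For \textbf{2S-MatSup-Poly} this holds even if the budget may be doubled: take one scenario, a uniform matroid, free stage-I facilities, and stage-II costs $3B$.

The factor $3$ is attained in \cite{BGHSTV} only for homogeneous \textbf{2S-Sup}. For the other problems, that paper first replaces each scenario by a set of representatives, and then solves a single-stage problem with weighted outliers. The first step adds $2$ to the ratio and the second cannot beat $3$, so this route stops at $5$.

Unequal radii cause a second difficulty, already present in a single stage. In \emph{Priority Matroid Supplier with Outliers} \cite{BCCN}, some independent set serves all but $z$ clients within their radii, and an $\eta$-approximation must find one that serves all but $z$ clients within $\eta$ times their radii. For equal radii the factor $3$ is known \cite{HPST,CN}. For general radii, Bajpai, Chakrabarty, Chekuri and Negahbani \cite{BCCN} obtained $9$. Chekuri and Song \cite{CS} improved this to $1+3\sqrt3$ for uniform matroids (\emph{Priority $k$-Supplier with Outliers}), and noted that no integrality gap above $3$ was known for the natural LP.

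\subsection{Our Results and Comparison with Previous Work}

Our main result is for the black-box model.

\begin{theorem}\label{thm:main}
Let $\eta=3$ for separated (in particular, homogeneous) instances of \textbf{2S-MatSup}, and $\eta=2+\sqrt5$ for arbitrary instances. For $\epsilon,\alpha,\gamma\in(0,1)$, there is an algorithm that draws
$O\bigl(\frac{1}{\epsilon\alpha}\,(m+\log\frac2\gamma)\log\frac2\gamma\bigr)$
samples, runs in time polynomial in the size of the input and the samples, and with probability at least $1-\gamma$ does one of the following:
\begin{enumerate}
\item It returns a strategy with $F_I\in\M$, cost at most $(1+\epsilon)B$, and $\Pr_{A\sim\D}[A\text{ is $\eta$-covered}]\ge1-\alpha$.
\item It correctly reports that the instance is infeasible.
\end{enumerate}
\end{theorem}

The guarantees on cost and coverage probability are those of \cite{BGHSTV}, and the sample bound is no larger. In the homogeneous case one can also minimize the radius; see the end of Section~\ref{sec:bb}. Theorem~\ref{thm:main} is derived from polynomial-scenarios algorithms whose output extends to unseen scenarios and has at most $\psi$ possible values (Definition~\ref{def:gen}).

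\begin{theorem}\label{thm:poly}
There are generalizable algorithms with the following guarantees.
\begin{enumerate}[label=(\alph*)]
\item For \textbf{2S-Sup-Poly} with arbitrary radii: factor $3$, cost at most $B$, and $\psi\le\min\{(n+1)^m,(m+1)^n\}$.
\item For \textbf{2S-MatSup-Poly}: factor $3$ on separated instances and $2+\sqrt5$ in general, cost at most $(1+\epsilon)B$, and $\psi\le2^m$. The runtime is polynomial in the input size and $1/\epsilon$.
\item For \textbf{2S-MuSup-Poly} with fixed $L$ and $\epsilon$: the guarantees of (b), with each knapsack exceeded by a factor of at most $1+\epsilon$.
\end{enumerate}
\end{theorem}

The same methods apply to the single-stage problems, with no violation of the matroid or of the number of outliers.

\begin{theorem}\label{thm:outliers}
Priority Matroid Supplier with Outliers has a combinatorial $(2+\sqrt5)$-approximation, and a combinatorial $3$-approximation on separated instances. The natural LP for Priority $k$-Supplier with Outliers has integrality gap at most $3$.
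\end{theorem}

\begin{center}
\begin{tabular}{lll}
\toprule
Problem & Previous ratio & This paper\\
\midrule
Black-box \textbf{2S-MatSup}, homogeneous & $5$ \cite{BGHSTV} & $3$ (optimal)\\
Black-box \textbf{2S-MatSup}, arbitrary radii & $11$ \cite{BGHSTV} & $2+\sqrt5$\\
\textbf{2S-Sup}, arbitrary radii & $11$ \cite{BGHSTV} & $3$ (optimal)\\
Priority Matroid Supplier with Outliers & $9$ \cite{BCCN} & $2+\sqrt5$\\
Priority $k$-Supplier with Outliers & $1+3\sqrt3$ \cite{CS} & $2+\sqrt5$\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:bb} passes from explicit scenarios to the black box, using the scenario-discarding scheme of \cite{BGHSTV}. Section~\ref{sec:sup} proves Theorem~\ref{thm:poly}(a) by a primal-dual argument in the style of Jain and Vazirani \cite{JV}.

The main work is in Sections~\ref{sec:reduction} and~\ref{sec:search}. We avoid the additive loss of $2$ by choosing representatives only after $F_I$ is known. Until then, the whole second stage is treated as a subadditive penalty on the clients missed in stage-I. A facility enters the solution when the penalty of its uncovered clients pays for its cost and its current price. Comparing small balls while deleting enlarged ones goes back to Charikar et al.\ \cite{CKMN}; Anegg, Vargas Koch and Zenklusen \cite{AVZ} used it to get a greedy $5$-approximation for matroids with equal radii. Raising prices in small steps comes from auction algorithms \cite{Bert}. The new ingredients are the penalty function and the rule selecting the entering facility, which lets clients of small radius contribute first.

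\subparagraph*{Remark:} Three questions remain open. First, we do not obtain the factor $3$ for arbitrary radii under a matroid. For uniform matroids, Section~\ref{sec:gap} shows that the LP estimates the optimal radius within $3$, but the proof gives no efficient rounding. Second, the polynomial-scenarios algorithms of \cite{BGHSTV} meet the budget exactly, whereas Theorem~\ref{thm:poly}(b) loses a factor $1+\epsilon$. The black-box guarantee has this loss anyway, and it disappears when $B$, the $c^I_i$ and the $p_Ac^A_i$ are integers and $B$ is polynomially bounded (take $\epsilon=1/(B+1)$). Third, we do not obtain the factor $3$ with exact knapsack constraints. Thus part (c) is incomparable with the $5$-approximation of \cite{BGHSTV} for homogeneous \textbf{2S-MuSup}, which respects the knapsacks but takes pseudo-polynomial time.

\subsection{Notation and a Basic Subroutine}

We write $[t]=\{1,\dots,t\}$ and $x(X)=\sum_{j\in X}x_j$, and set $d(j,\emptyset)=\infty$. Throughout, \textbf{we identify $\C$ with $[n]$ so that $R_1\le\dots\le R_n$.} Let
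\[
G_j=\{i\in\F: d(i,j)\le R_j\},\qquad N_i=\{j\in\C: i\in G_j\},\qquad N(S)=\bigcup_{i\in S}N_i .
\]
Clients $j,k$ \emph{meet} if $G_j\cap G_k\neq\emptyset$. Every client meets itself.

\begin{observation}\label{obs:meet}
If $j$ meets $k$, then $d(j,k)\le R_j+R_k$, and $d(j,i)\le R_j+2R_k$ for every $i\in G_k$.
\end{observation}

The standard filtering procedure $\mathrm{Filter}(X)$ \cite{HS,Ples} scans $X\subseteq\C$ in increasing order and keeps each client that meets no previously kept client. The kept clients have disjoint sets $G_j$. By Observation~\ref{obs:meet}, opening one facility in each of these sets serves every $j\in X$ within $3R_j$. All algorithms break ties by index.

\section{From Explicit Scenarios to the Black-Box Setting}\label{sec:bb}

The scheme in this section, including its use of Feige's inequality, is due to \cite{BGHSTV}. We give a short proof because our algorithms may exceed the budget slightly.

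\begin{definition}\label{def:gen}
A polynomial-scenarios algorithm is \emph{generalizable}, with factor $\eta$ and parameter $\psi$, if there is a family $\mathcal S$ of at most $\psi$ strategies, not depending on $Q$, such that:
\begin{enumerate}[label=\textbf{S\arabic*}]
\item Each strategy in $\mathcal S$ $\eta$-covers every possible scenario $A$, and computes $F_A$ in polynomial time.
\item The algorithm either returns a member of $\mathcal S$ whose cost on $Q$ is at most $(1+\epsilon)B$, or correctly returns INFEASIBLE.
\end{enumerate}
\end{definition}

To break ties, attach to every sampled or arriving scenario $A$ an independent uniform tag $u\in[0,1]$. Probabilities over $A$ include the tag. For a strategy $s$, let $q_s(A)=c^A(F_A)$. The \emph{key} of $A$ is the pair $(q_s(A),u)$, and keys are ordered lexicographically.

\begin{algorithm}[H]
\begin{algorithmic}
\STATE $K\gets\lceil13\ln(2/\gamma)\rceil$, \ $\ell\gets\ln(8K\psi/\gamma)$, \ $M\gets\lceil32\ell/(\epsilon\alpha)\rceil$
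\FOR{each of $K$ independent batches $Q$ of $M$ samples}
\STATE Run the generalizable algorithm on the uniform distribution over $Q$, with budget $(1+\epsilon)B$
\IF{it returns a strategy $s$}
\STATE Let $T$ be the $\lceil\alpha M/2\rceil$-th largest key in $Q$
\RETURN $s$, modified to use $F_A=\emptyset$ whenever the key of $A$ is at least $T$
\ENDIF
\ENDFOR
\RETURN INFEASIBLE
\end{algorithmic}
\caption{Sampling and Discarding}\label{alg:saa}
\end{algorithm}

\begin{theorem}[Feige \cite{Feige}]\label{thm:feige}
If $X$ is a sum of independent nonnegative random variables, each of mean at most $1$, then $\Pr[X<\E[X]+1]\ge1/13$.
\end{theorem}

\begin{theorem}\label{thm:saa}
With probability at least $1-\gamma$, Algorithm~\ref{alg:saa} either correctly returns INFEASIBLE, or returns a strategy of cost at most $\frac{(1+\epsilon)^2}{1-\epsilon}B$ that $\eta$-covers $A\sim\D$ with probability at least $1-\alpha$.
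\end{theorem}

\begin{proof}
Suppose that a feasible strategy exists. Apply Theorem~\ref{thm:feige} to its total costs on the scenarios of a batch, divided by $B$. With probability at least $1/13$ its average cost is at most $(1+1/M)B\le(1+\epsilon)B$. So INFEASIBLE is returned wrongly with probability at most $(12/13)^K\le\gamma/2$.

Now fix $s\in\mathcal S$ and a batch. Let $r(A)$ be the probability that a fresh scenario has a larger key than $A$. Because of the tags, $r(A)$ is uniform on $[0,1]$. Call $A$ \emph{heavy} if $r(A)\le\alpha/4$, and let $\theta$ be the infimum of $q_s$ over heavy scenarios. Set $X(A)=0$ for heavy $A$ and $X(A)=q_s(A)$ otherwise, so that $0\le X\le\theta$. Let $\mu=\E[X]$, and denote batch averages by bars. By Chernoff's bounds, each of the following fails with probability at most $e^{-\ell}$:
\begin{enumerate}[label=(\roman*),nosep]
\item at least $\alpha M/8$ samples are heavy;
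\item fewer than $\alpha M/2$ samples are heavy;
\item at least $\alpha M/2$ samples have $r(A)\le\alpha$;
\item $\bar X\ge\mu-\sqrt{2\mu\theta\ell/M}$.
\end{enumerate}
With probability at least $1-4K\psi e^{-\ell}=1-\gamma/2$, they hold for all strategies and batches.

Assume so, and consider the strategy $s$ and batch with which the algorithm stops. By (iii), the discarded scenarios have probability at most $\alpha$. By (ii), all heavy scenarios are discarded, so the output costs at most $c^I(F_I)+\mu$. Moreover,
$\sqrt{2\mu\theta\ell/M}\le\epsilon\mu+\theta\ell/(2\epsilon M)\le\epsilon\mu+\alpha\theta/8$.
Hence (i) and (iv) give $\bar q_s\ge\bar X+\alpha\theta/8\ge(1-\epsilon)\mu$. The claim follows from $c^I(F_I)+\bar q_s\le(1+\epsilon)^2B$.
\end{proof}

Replacing $\epsilon$ by $\epsilon/5$ gives cost at most $(1+\epsilon)B$ with $O(\frac1{\epsilon\alpha}\log\frac{2\psi}\gamma\log\frac2\gamma)$ samples. So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:poly}(b), and parts (a) and (c) extend to the black box in the same way.

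For homogeneous instances, the least feasible radius $R^*$ is one of the at most $nm$ client-facility distances. We can run Algorithm~\ref{alg:saa} for every candidate on the same batches, with $nm\psi$ in place of $\psi$, and keep the least radius $R$ that returns a strategy. With probability at least $1-\gamma$ we have $R\le R^*$ and the guarantees above.

\section{Approximation Algorithm for Inhomogeneous \normalfont{2S-Sup}}\label{sec:sup}

Here we prove Theorem~\ref{thm:poly}(a). We maintain dual values $v^A_j\ge0$ for $A\in Q$, with $v^A_j=0$ for $j\notin A$. Writing $v_j=\sum_Ap_Av^A_j$, they always satisfy
\begin{equation}\label{eq:dual}
v(N_i)\le c^I_i\quad\text{and}\quad v^A(N_i)\le c^A_i\qquad\text{for all }i\in\F,\ A\in Q .
\end{equation}
A feasible strategy $F^*$ has $v^A(\C)\le\sum_{i\in F^*_I}v^A(N_i)+c^A(F^*_A)$ for each $A$. Averaging shows that $v(\C)\le B$ on feasible instances.

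\begin{algorithm}[H]
\begin{algorithmic}
\STATE $F_I\gets\emptyset$, \ $D\gets\emptyset$, \ all $v^A_j\gets0$
\FOR{$j=1,\dots,n$, skipping $j$ if $d(j,F_I)\le3R_j$}
\STATE For $A\in Q$, set $\sigma^A\gets\min_{i\in G_j}(c^A_i-v^A(N_i))$ if $j\in A$, and $\sigma^A\gets0$ otherwise
\STATE $\sigma\gets\sum_Ap_A\sigma^A$, \ $r\gets\min_{i\in G_j}(c^I_i-v(N_i))$
\IF{$\sigma\le r$}
\STATE Set $v^A_j\gets\sigma^A$ for all $A$, and add $j$ to $D$
\ELSE
\STATE Set $v^A_j\gets(r/\sigma)\sigma^A$ for all $A$, and add to $F_I$ a facility attaining $r$ (client $j$ \emph{opens} it)
\ENDIF
\ENDFOR
\end{algorithmic}
\caption{Stage-I for \textbf{2S-Sup-Poly}}\label{alg:sup}
\end{algorithm}

The stage-II rule for an arbitrary scenario $A$ uses only $F_I$ and $D$. Start with $u=0$. For each $j\in A\cap D$ in increasing order, set $u_j=\min_{i\in G_j}(c^A_i-u(N_i))$, and let $\omega(j)$ attain the minimum. A \emph{supporter} of facility $i$ is a client $k\in N_i$ with $u_k>0$. Every client with $d(j,F_I)>3R_j$ lies in $D$, so we can let $F_A$ be a greedily chosen maximal subset of
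\[
\{\omega(j): j\in A,\ d(j,F_I)>3R_j\}
\]
in which no two facilities share a supporter.

\begin{theorem}
This strategy $3$-covers every scenario, and its cost on $Q$ is at most $v(\C)$.
\end{theorem}

\begin{proof}
Once $j$ is processed we have $u(N_{\omega(j)})=c^A_{\omega(j)}$. So every supporter $k$ of $\omega(j)$ has $k\le j$, and Observation~\ref{obs:meet} places all of $G_k$ within $3R_j$ of $j$. For $j\in A$ with $d(j,F_I)>3R_j$, this has two consequences. First, $d(j,F_A)\le3R_j$, since $\omega(j)$ lies in $F_A$ or shares a supporter with a member of it. Second, no supporter of $\omega(j)$ lies in $N(F_I)$.

If client $j$ opens $i$, then all later clients of $N_i$ are skipped, so any $k\in N_i$ with $v_k>0$ has $k\le j$. Every client after $j$ that meets such a $k$ is skipped as well. Thus a client with $v_k>0$ lies in $N_i$ for at most one $i\in F_I$.

Similarly, no client of $D$ meets an earlier client that opened a facility. For $A\in Q$, induction therefore gives $u_j=v^A_j$ for all $j\in A\cap D$. Altogether,
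\[
\sum_{i\in F_I}v^A(N_i)+c^A(F_A)=\sum_{i\in F_I}v^A(N_i)+\sum_{i\in F_A}u(N_i)\le v^A(\C).
\]
Average over $A$, and use $v(N_i)=c^I_i$ for $i\in F_I$.
\end{proof}

We return INFEASIBLE if $v(\C)>B$, and this strategy otherwise. The pairs $(j,i)$ in which $j$ opens $i$ form a matching between $\C$ and $\F$, and they determine $F_I$ and $D$. Hence $\psi\le\min\{(n+1)^m,(m+1)^n\}$, which proves Theorem~\ref{thm:poly}(a).

\section{A Reduction to Supplier Problems with Local Penalties}\label{sec:reduction}

We now reduce to a single-stage problem, with no loss in the radius. Fix a target ratio $\rho\ge3$, and put
\[
\kappa=(\rho-1)/2\ge1,\qquad \Out(S)=\{j\in\C: d(j,S)>\rho R_j\}.
\]

\begin{definition}
The ratio $\rho$ is \emph{admissible} if $R_k>\kappa R_j$ implies $(\rho-1)R_k\ge(\rho+1)R_j$ for all clients $j,k$.
\end{definition}

The ratio $3$ is admissible for separated instances. The ratio $2+\sqrt5$ is always admissible, because then $\kappa=\frac{\rho+1}{\rho-1}=\frac{1+\sqrt5}2$. In this section and the next, $\rho$ is any admissible ratio.

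\begin{lemma}\label{lem:geo}
Let $S\subseteq\F$, and suppose that clients $j$ and $k$ meet.
\begin{enumerate}[label=(\alph*)]
\item If $k\in N(S)$ and $j\in\Out(S)$, then $R_k>\kappa R_j$.
\item If $R_k>\kappa R_j$ and $k\in\Out(S)$, then $j\in\Out(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $\rho R_j<d(j,S)\le R_j+2R_k$. For (b), if $j\notin\Out(S)$ then $d(k,S)\le R_k+R_j+\rho R_j\le\rho R_k$ by admissibility.
\end{proof}

\begin{definition}
Clients $j,k$ are \emph{linked} if they meet, $R_j\le\kappa R_k$ and $R_k\le\kappa R_j$. A function $f:2^{\C}\to\mathbb R_{\ge0}$ with $f(\emptyset)=0$ is a \emph{local penalty} if:
\begin{enumerate}[label=\textbf{P\arabic*}]
\item\label{P1} $f(X)\le f(X\cup Y)\le f(X)+f(Y)$ for all $X,Y$.
\item\label{P2} $f(X\cup Y)=f(X)+f(Y)$ whenever no client of $X$ is linked to a client of $Y$.
\end{enumerate}
\end{definition}

Every client is linked to itself, so $f(X)=|X|$ is an example. The following theorem, proved in Section~\ref{sec:search}, is the core of the paper.

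\begin{theorem}\label{thm:penalty}
Given a matroid $\M$ on $\F$, costs $c_i\ge0$, a local penalty $f$ and $\delta>0$, we can find $S\in\M$ such that
\[
c(S)+f(\Out(S))\le c(S^*)+f(\C\setminus N(S^*))+m\delta\qquad\text{for all }S^*\in\M .
\]
The algorithm makes at most $f(\C)/\delta$ iterations, each taking polynomial time and $O(nm)$ evaluations of $f$.
\end{theorem}

To apply it, we \emph{prune} each scenario $A$ to
\[
A'=\{k\in A:\text{ there is no }j\in A\text{ that meets $k$ and has }R_k>\kappa R_j\}.
\]
Any two clients of $A'$ that meet are linked. For $X\subseteq\C$, let $f(X)$ be the optimal value of the following LP, whose variables are $v^A_j\ge0$ for $A\in Q$ and $j\in A'$:
\begin{align}
\text{maximize }\quad&\sum_{A\in Q}p_A\,v^A(X\cap A')\notag\\
\text{subject to }\quad&v^A(N_i\cap A')\le c^A_i&&\forall i\in\F,\ A\in Q\label{eq:pack}\\
&\sum_{A:\,j\in A'}p_Av^A_j\le2B&&\forall j\in\C.\label{eq:cap}
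\end{align}
This is the dual of the stage-II covering LP, with caps (\ref{eq:cap}) added to control the runtime.

\begin{lemma}\label{lem:f}
The function $f$ is a local penalty, and $f(\C)\le2nB$. If a strategy $F^*$ $1$-covers every scenario of $Q$, then $f(\C\setminus N(F^*_I))\le\sum_Ap_Ac^A(F^*_A)$.
\end{lemma}

\begin{proof}
The feasible region does not depend on $X$, which gives \ref{P1}. For \ref{P2}, take optimal solutions for $X$ and $Y$ that vanish outside $X$ and $Y$, respectively. The clients appearing in any one constraint are pairwise linked, so at most one of the two solutions contributes to it. Their sum is therefore feasible, and has value $f(X)+f(Y)$.

The bound on $f(\C)$ follows from (\ref{eq:cap}). Finally, $A'\setminus N(F^*_I)\subseteq N(F^*_A)$, so (\ref{eq:pack}) gives $v^A(A'\setminus N(F^*_I))\le c^A(F^*_A)$.
\end{proof}

With each $S\subseteq\F$ we associate a strategy. It opens $F_I=S$. For any scenario $A$, it computes $H_A=\mathrm{Filter}(A'\cap\Out(S))$, and lets $F_A$ consist of a facility of least cost $c^A_i$ from $G_j$ for each $j\in H_A$. \emph{This strategy depends on $S$, but not on $Q$.}

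\begin{lemma}\label{lem:rule}
The strategy of $S$ $\rho$-covers every scenario. If $f(\Out(S))<2B$, then $\sum_Ap_Ac^A(F_A)\le f(\Out(S))$.
\end{lemma}

\begin{proof}
Each $j\in A'$ is within $\rho R_j$ of $S$ or within $3R_j$ of $F_A$. Suppose that $A\cap\Out(S\cup F_A)$ is nonempty, and let $k$ be its first client. Then $k\notin A'$, so $k$ meets some $j\in A$ with $R_k>\kappa R_j$. Now $j<k$, and $j\in\Out(S\cup F_A)$ by Lemma~\ref{lem:geo}(b), a contradiction.

For the cost, put $v^A_j=\min_{i\in G_j}c^A_i$ for $j\in H_A$, and $v^A_j=0$ otherwise. This satisfies (\ref{eq:pack}), as $|N_i\cap H_A|\le1$. Its value for $X=\Out(S)$ is $q=\sum_Ap_Ac^A(F_A)$. After scaling it down to value $\min\{q,2B\}$, it also satisfies (\ref{eq:cap}). Hence $\min\{q,2B\}\le f(\Out(S))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(b)]
Assume $\epsilon<1$. Apply Theorem~\ref{thm:penalty} to $f$, with $c=c^I$ and $\delta=\epsilon B/m$. There are at most $2nm/\epsilon$ iterations. If the instance is feasible, Lemma~\ref{lem:f} gives $c^I(S)+f(\Out(S))\le(1+\epsilon)B$. We return INFEASIBLE if this inequality fails. Otherwise we return the strategy of $S$, which has the required cost and coverage by Lemma~\ref{lem:rule}. There are at most $2^m$ choices for $S$.
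\end{proof}

\subsection{Approximation Algorithm for \textbf{2S-MuSup}}

Knapsacks reduce to matroids by a standard rounding and enumeration.

\begin{proposition}\label{prop:knap}
For fixed $L$ and $\epsilon\in(0,1)$, we can list in polynomial time a family of partition matroids such that every set satisfying the knapsack constraints is independent in one of them, and no independent set exceeds a knapsack by a factor of more than $1+4\epsilon$.
\end{proposition}

\begin{proof}
Scale so that all $W_\ell=1$, and let $\mu_i=\max_\ell w^\ell_i$. Forbid the facilities with $\mu_i>1$. Leave those with $\mu_i\le\epsilon/m$ unconstrained; together they add at most $\epsilon$ to each knapsack. For every other facility, let $\theta_i$ be the least integer power of $2$ with $\theta_i\ge\mu_i$, and round its weights up to multiples of $\epsilon\theta_i/(2L)$. The rounded weights are at most $2\theta_i$. The \emph{type} of $i$ consists of $\theta_i$ and its rounded weights. There are $T=O_{L,\epsilon}(\log 2m)$ types.

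Suppose that a set satisfying the knapsacks has $k_t$ facilities of type $t$. Then $\sum_tk_t\theta_t\le2L$, so these facilities have rounded load at most $1+\epsilon$ in each knapsack. Put $b_t=\lceil k_t\theta_tT/\epsilon\rceil$ and $k'_t=\lfloor b_t\epsilon/(T\theta_t)\rfloor$. Then $k_t\le k'_t\le k_t+\epsilon/(T\theta_t)$, so the counts $k'_t$ give rounded load at most $1+3\epsilon$.

Since $\sum_tb_t\le(2L/\epsilon+1)T$, there are at most $2^{(2L/\epsilon+2)T}$ possible vectors $b$, which is polynomial in $m$. For each one whose counts $k'_t$ give rounded load at most $1+3\epsilon$ in every knapsack, list the partition matroid with capacities $k'_t$.
\end{proof}

Running the algorithm of Theorem~\ref{thm:poly}(b) on each listed matroid, and rescaling $\epsilon$, proves Theorem~\ref{thm:poly}(c). The strategy is still determined by $F_I$, so $\psi\le2^m$.

\section{Approximation Algorithm for Local Penalties under a Matroid}\label{sec:search}

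We now prove Theorem~\ref{thm:penalty}. Let $\F^\circ$ be the set of facilities that are not loops of $\M$. The algorithm maintains an independent set $S$, in which each $s\in S$ has a \emph{label} $\lambda_s$ that is a positive multiple of $\delta$. For integers $t\ge1$, let $S_t=\{s\in S:\lambda_s\ge t\delta\}$. The \emph{price} and the \emph{threshold} of $i\in\F^\circ$ are
\[
\pi_i=\delta\cdot\bigl|\{t\ge1: i\in\spn(S_t)\}\bigr|,\qquad b_i=c_i+\pi_i+\delta .
\]
For $i\notin S$, the price is $0$ if $S\cup\{i\}$ is independent. Otherwise it is the least label among the other elements of the unique circuit in $S\cup\{i\}$.

\begin{algorithm}[H]
\begin{algorithmic}
\STATE $S\gets\emptyset$
\WHILE{some $i\in\F^\circ$ has $f(N_i\cap\Out(S))\ge b_i$}
\STATE For $i\in\F^\circ$ and $t=0,\dots,n$, let $h_i(t)=f(N_i\cap\Out(S)\cap[t])$
\STATE Extend each $h_i$ to the real interval $[0,n]$ by linear interpolation
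\STATE Find the least $\tau$ such that $h_s(\tau)\ge b_s$ for some $s\in\F^\circ$, and fix such an $s$
\STATE Set $\lambda_s\gets\pi_s+\delta$ and add $s$ to $S$
\STATE If $S$ now contains a circuit, remove from $S$ an element of least label in that circuit
\ENDWHILE
\RETURN $S$
\end{algorithmic}
\caption{Local Search with Ascending Prices}\label{alg:search}
\end{algorithm}

The entering facility $s$ is not already in $S$, since $N_i\cap\Out(S)=\emptyset$ for $i\in S$. The functions $h_i$ are continuous and $h_i(0)=0<b_i$. So in every iteration,
\begin{equation}\label{eq:entry}
h_s(\tau)=c_s+\lambda_s,\qquad\text{and}\qquad h_i(\tau)\le b_i\ \text{ for all }i\in\F^\circ .
\end{equation}

\begin{lemma}\label{lem:prices}
Each iteration keeps $S$ independent, increases $\lambda(S)$ by $\delta$, and decreases no price. Moreover, $\pi(S^*)\le\lambda(S)$ for every $S^*\in\M$.
\end{lemma}

\begin{proof}
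If no circuit is formed, then $\lambda_s=\delta$ and the sets $S_t$ only grow. Otherwise, the removed element $s'$ has label $\lambda_s-\delta$, and its removal restores independence. If $t\delta>\lambda_{s'}$, then $S_t$ loses nothing. If $t\delta\le\lambda_{s'}$, then the circuit lies in $S_t\cup\{s\}$, so exchanging $s'$ for $s$ preserves $\spn(S_t)$. Hence no price decreases. Finally,
\[
\pi(S^*)=\delta\sum_{t\ge1}|S^*\cap\spn(S_t)|\le\delta\sum_{t\ge1}|S_t|=\lambda(S).\qedhere
\]
\end{proof}

Fix any moment between iterations, and list $S$ as $s_1,\dots,s_r$ in the order of their most recent entries. Consider the iteration in which $s_a$ most recently entered. Let $\tau_a$ be its value of $\tau$, and let $U_a$ be the set $\Out(\cdot)$ at its start. Also let $U_{r+1}=\Out(S)$.

\begin{lemma}\label{lem:order}
Let $1\le a<a'\le r+1$. If $k\in N_{s_a}\cap U_a$ meets $j\in U_{a'}$, then $R_k>\kappa R_j$, $j<k$, and $j\in U_a$.
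\end{lemma}

\begin{proof}
Facility $s_a$ has stayed in the solution since its most recent entry, so it belongs to the solution that defines $U_{a'}$. Lemma~\ref{lem:geo}(a) gives $R_k>\kappa R_j$, and hence $j<k$. Lemma~\ref{lem:geo}(b), applied to the solution that defines $U_a$, gives $j\in U_a$.
\end{proof}

For the analysis only, round each $\tau_a$ to a random $t_a\in\{\lfloor\tau_a\rfloor,\lceil\tau_a\rceil\}$ with mean $\tau_a$, and define
\[
Z_a=U_a\cap[t_a],\qquad P_a=N_{s_a}\cap Z_a\quad(a\le r),\qquad P_{r+1}=U_{r+1},\qquad P=\bigcup_{a=1}^{r+1}P_a .
\]
Then $\E[f(N_i\cap Z_a)]$ equals the value $h_i(\tau_a)$ from the corresponding iteration. Thresholds never decrease, so (\ref{eq:entry}) shows that for $a\le r$ and the \emph{current} thresholds,
\begin{equation}\label{eq:stored}
\E[f(P_a)]=c_{s_a}+\lambda_{s_a},\qquad\text{and}\qquad\E[f(N_i\cap Z_a)]\le b_i\ \text{ for all }i\in\F^\circ .
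\end{equation}
The next two lemmas show that $P$ has a large penalty, and that no single facility can remove much of it.

\begin{lemma}\label{lem:total}
$\E[f(P)]=c(S)+\lambda(S)+f(\Out(S))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:order}, no client of $P_a$ is linked to a client of $P_{a'}$ when $a<a'$. Thus $f(P)=\sum_af(P_a)$ by \ref{P2}. Now apply (\ref{eq:stored}).
\end{proof}

In particular $\lambda(S)\le f(\C)$ at all times, so there are at most $f(\C)/\delta$ iterations.

\begin{lemma}\label{lem:load}
When the algorithm stops, $\E[f(P\cap N_i)]\le b_i$ for every $i\in\F^\circ$.
\end{lemma}

\begin{proof}
Call an index $a\le r$ \emph{relevant} if $N_i$ contains a client $k\in N_{s_a}\cap U_a$ with $k\le\lceil\tau_a\rceil$. This does not depend on the random rounding, and $P_a\cap N_i=\emptyset$ for all other $a\le r$. If no index is relevant, then $P\cap N_i=\Out(S)\cap N_i$, and the stopping condition gives the claim.

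Otherwise let $a$ be the least relevant index, with corresponding client $k$. Take any $j\in P_{a'}\cap N_i$ with $a'>a$. Then $j\in U_{a'}$, and $j$ meets $k$ at $i$. By Lemma~\ref{lem:order}, we have $j\in U_a$ and $j\le k-1\le\lceil\tau_a\rceil-1\le t_a$, so $j\in Z_a$. Also $P_a\subseteq Z_a$. Hence $P\cap N_i\subseteq N_i\cap Z_a$ for every outcome of the rounding, and (\ref{eq:stored}) gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:penalty}]
Let $S$ be the output, and let $S^*\in\M$. Using Lemma~\ref{lem:total}, property \ref{P1}, Lemma~\ref{lem:load} and Lemma~\ref{lem:prices} in turn,
\begin{align*}
c(S)+\lambda(S)+f(\Out(S))=\E[f(P)]
&\le f(\C\setminus N(S^*))+\sum_{i\in S^*}\E[f(P\cap N_i)]\\
&\le f(\C\setminus N(S^*))+c(S^*)+\pi(S^*)+m\delta\\
&\le f(\C\setminus N(S^*))+c(S^*)+\lambda(S)+m\delta .
\end{align*}
Subtract $\lambda(S)$ from both sides.
\end{proof}

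\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:outliers}]
Clients with $G_j=\emptyset$ are outliers in every solution, so remove them and reduce $z$ accordingly. Apply Theorem~\ref{thm:penalty} with $c=0$, $f(X)=|X|$ and $\delta=1/(m+1)$. After at most $n(m+1)$ iterations we get $S\in\M$ with $|\Out(S)|<z+1$, and hence $|\Out(S)|\le z$. To minimize a common scaling factor of the radii, try the at most $nm$ values $d(i,j)/R_j$.
\end{proof}

\section{The Integrality Gap under a Cardinality Constraint}\label{sec:gap}

Finally, let the radii be arbitrary, and let the stage-I constraint be $|F_I|\le k$ for an integer $k\ge1$. Let $\mathrm{LP}$ be the minimum of $\sum_ic^I_iy^I_i+\sum_Ap_A\sum_ic^A_iy^A_i$ subject to
\[
y^I(G_j)+y^A(G_j)\ge1\quad\forall j\in A\in Q,\qquad y^I(\F)\le k,\qquad y\ge0 .
\]

\begin{theorem}\label{thm:gap}
Some strategy with $|F_I|\le k$ and cost at most $\mathrm{LP}$ $3$-covers every scenario of $Q$.
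\end{theorem}

The proof varies a Lagrange multiplier and follows the independence number of a conflict graph. This device comes from work on $k$-median and $k$-means by Archer, Rajagopalan and Shmoys \cite{ARS} and by Ahmadian, Norouzi-Fard, Svensson and Ward \cite{ANSW}.

\begin{proof}
A \emph{demand} is a pair $(A,j)$ with $j\in A\in Q$. For $\lambda\ge0$ there are two kinds of \emph{options}. The stage-I option $i$ has capacity $c^I_i+\lambda$ and serves all demands whose client is in $N_i$. The stage-II option $(A,i)$ has capacity $p_Ac^A_i$ and serves the demands of scenario $A$ whose client is in $N_i$.

Process the demands in a fixed order of nondecreasing radius. Give demand $e$ the value $v_e(\lambda)$ equal to the least remaining capacity of an option serving it, and subtract this amount from all such options. Let $\omega_\lambda(e)$ be an option attaining the minimum. Each $v_e$ is a continuous and bounded function of $\lambda$. By weak duality,
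\begin{equation}\label{eq:weak}
\sum_ev_e(\lambda)\le\mathrm{LP}+\lambda k .
\end{equation}
Call an option \emph{tight} if its capacity is used up. Let $T_\lambda$ be the set of tight stage-I options, and $J_\lambda$ the set of demands of positive value. The option $\omega_\lambda(e)$ is tight, and serves no demand of $J_\lambda$ that comes after $e$. Let $\Gamma(T,J)$ be the graph on $T$ joining two options when they serve a common demand of $J$. Let $g(\lambda)$ be the independence number of $\Gamma(T_\lambda,J_\lambda)$.

\emph{Choosing $F_I$.} Suppose first that $g(0)>k$. For a fixed set of $k$ facilities, being an independent set of $\Gamma(T_\lambda,J_\lambda)$ is a closed condition on $\lambda$. Also $T_\lambda=\emptyset$ for large $\lambda$. So there is a largest $\lambda$ with $g(\lambda)\ge k$; fix this $\lambda$. Choose a sequence decreasing strictly to $\lambda$ along which $T$, $J$ and $\omega$ take constant values $T^+$, $J^+$ and $\omega^+$. By continuity, $T^+\subseteq T_\lambda$, $J^+\supseteq J_\lambda$, and every $\omega^+(e)$ is tight at $\lambda$.

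Transform $\Gamma(T_\lambda,J_\lambda)$ into $\Gamma(T^+,J^+)$ by deleting vertices one at a time, and then adding edges one at a time. Each step lowers the independence number by at most one. It starts at $k$ or more and ends below $k$, so it equals $k$ for some graph $\Gamma$ in this sequence. Let $F_I$ be a maximum independent set of $\Gamma$.

If instead $g(0)\le k$, take $\lambda=0$ and $(T^+,J^+,\omega^+)=(T_0,J_0,\omega_0)$, and let $F_I$ be a maximum independent set of $\Gamma(T_0,J_0)$.

In both cases $|F_I|\le k$ and $\lambda|F_I|=\lambda k$. The members of $F_I$ are tight at $\lambda$, and no two share a demand of $J_\lambda$. By maximality, each option in $T^+\setminus F_I$ shares a demand of $J^+$ with a member of $F_I$.

\emph{Choosing the sets $F_A$.} Select the options in $F_I$. Then scan the stage-II options of the form $\omega^+(e)$, selecting each one that shares no demand of $J_\lambda$ with an option selected so far. Let $F_A$ consist of the facilities $i$ for which $(A,i)$ is selected. The selected options are tight and serve disjoint subsets of $J_\lambda$, so
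\[
c^I(F_I)+\lambda k+\sum_Ap_Ac^A(F_A)\le\sum_ev_e(\lambda).
\]
With (\ref{eq:weak}), this bounds the cost by $\mathrm{LP}$.

\emph{Coverage.} Let $e=(A,j)$. If $\omega^+(e)$ is selected, then $d(j,F_I\cup F_A)\le R_j$. Otherwise $\omega^+(e)$ shares a demand $e'\in J^+$ with a selected option that belongs to stage-I or to scenario $A$. The demand $e'$ comes no later than $e$, so its client meets $j$ and has radius at most $R_j$. Observation~\ref{obs:meet} gives $d(j,F_I\cup F_A)\le3R_j$.
\end{proof}

To finish the proof of Theorem~\ref{thm:outliers}, remove the clients with $G_j=\emptyset$ as before. Make each of the $n$ remaining clients its own scenario, with probability $1/n$ and all stage-II costs equal to $n$, and let $c^I=0$. Then $\mathrm{LP}$ is the minimum of $\sum_j\max\{0,1-y^I(G_j)\}$ subject to $y^I(\F)\le k$, which is the fractional number of outliers in the natural LP of \cite{BCCN,CS}. Each client with $d(j,F_I)>3R_j$ contributes at least $1$ to the cost of the strategy in Theorem~\ref{thm:gap}. So there are at most $\mathrm{LP}$ such clients, as required.

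\end{document}
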